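# An elementary proof of the Badea–Seifert dichotomy theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Badea and Seifert proved a dichotomy for power-bounded operators on reflexive spaces whose resolvent on the unit circle is singular at most at 1 and grows polynomially there. The powers converge either exponentially fast or (weakly) arbitrarily slowly, and in both cases superpolynomially fast on a dense subspace. We prove the full theorem from three short lemmas, using only first-course functional analysis. The argument also shows that Müller's theorem on slowly decaying weak orbits needs no hypothesis on the Banach space.

## 1. Introduction

Banach spaces are complex and operators are bounded. We write $\mathbb T$ for the unit circle, $R(\lambda)=(\lambda I-T)^{-1}$ and $\operatorname{Fix}T=\operatorname{Ker}(I-T)$. The following is the main theorem of [3], where it is applied to alternating projections and to the Douglas–Rachford method.

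**Theorem** (Badea–Seifert [3, Theorem 2.1]). *Let $T$ be a power-bounded operator on a reflexive Banach space $X$. Suppose that, for some $\alpha\ge1$,*
$$\sigma(T)\cap\mathbb T\subseteq\{1\},\qquad \|R(e^{i\theta})\|=O(|\theta|^{-\alpha})\quad(\theta\to0).\tag{1}$$
*Let $Z$ be the closure of $\operatorname{Ran}(I-T)$. Then the following hold.*

**(i)** *$X=\operatorname{Fix}T\oplus Z$, and $\|T^nx-Px\|\to0$ for all $x\in X$, where $P$ is the projection onto $\operatorname{Fix}T$ along $Z$.*

**(ii)** *If $\operatorname{Ran}(I-T)$ is closed, there are $C>0$ and $r\in[0,1)$ with $\|T^n-P\|\le Cr^n$ for all $n\ge0$.*

**(iii)** *If $\operatorname{Ran}(I-T)$ is not closed, the convergence is weakly arbitrarily slow and arbitrarily slow. That is, for every non-negative sequence $r_n\to0$ there are $x,y\in X$ and $\phi\in X^*$ with*
$$\operatorname{Re}\phi(T^nx-Px)\ge r_n\quad\text{and}\quad\|T^ny-Py\|\ge r_n\qquad(n\ge0).$$

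**(iv)** *There is a dense subspace $X_0$ of $X$ such that $\|T^nx-Px\|=o(n^{-k})$ for all $x\in X_0$ and $k\ge1$.*

### Previous work

The dichotomy (i)–(iii) goes back to Badea, Grivaux and Müller [1], who do not need the growth condition for it. Part (iv) was first proved for unconditional Ritt operators in [2].

To my knowledge, the proof in [3] is the only proof of the full theorem. Besides the mean ergodic theorem, it invokes five results:

- the Katznelson–Tzafriri theorem [8], for (i);
- Seifert's quantified Katznelson–Tzafriri theorem [13, 14], for the rates in (iv);
- Esterle's Mittag-Leffler theorem [7], for the density in (iv);
- Müller's theorem on slow orbits [9], for the norm bound in (iii);
- Müller's theorem on slow weak orbits in spaces not containing $c_0$ [10], for the weak bound in (iii).

Pritchard and Seifert [12] have since reproved the second of these by a Tauberian argument with a family of smooth cut-off functions. Substituting their proof leaves the other ingredients in place.

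### What is new

The proof below uses none of these results. Its tools are the Hahn–Banach and bounded inverse theorems, weak compactness of balls in a reflexive space, the Neumann series, and Cauchy's estimate for the coefficients of a power series.

- **Lemma 1** replaces both Katznelson–Tzafriri theorems by Cauchy's estimate for the powers of one bounded function. It needs no cut-off functions, contour deformation or optimisation of parameters.
- **Lemma 2** replaces the Mittag-Leffler theorem by an explicit infinite product.
- **Lemma 3** replaces both of Müller's theorems. The vector and the functional are explicit series with geometric weights. The main new idea is to use differences of powers of the operator as approximate coordinate projections, so that the geometry of the space plays no part.

As a result, the hypothesis on $c_0$ in [10] can be dropped, and reflexivity in the Theorem can be weakened to mean ergodicity (Section 4).

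Several underlying ideas are known. Making a resolvent bounded by multiplying it by a suitable power of the generator is standard for semigroups [4, 5]. Passing resolvent bounds from the circle to its exterior appears in [6, 14], and early polynomial decay estimates are due to Nevanlinna [11]. The rate in Lemma 1 is weaker than Seifert's; the point is that it is enough. Summing approximate eigenvectors that live on separated time scales is the gliding-hump method familiar from Müller's work [9, 10].

## 2. Three lemmas

A *contraction* is an operator of norm at most 1.

**Lemma 1.** *Let $T$ be a contraction on a Banach space satisfying (1), and let $m\ge\alpha$ be an integer. Then for every integer $k\ge1$,*
$$\|T^n(I-T)^{m(k+1)}\|=O(n^{-k})\qquad(n\to\infty).$$

*Proof.* Put $G(\lambda)=(I-T)^mR(\lambda)$. Since $(I-T)-(1-\lambda)I=\lambda I-T$, factoring a difference of $m$-th powers gives
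$$G(\lambda)=(1-\lambda)^mR(\lambda)+\sum_{j=0}^{m-1}(1-\lambda)^j(I-T)^{m-1-j}.$$
So by (1) there is $K$ with $\|G(\zeta)\|\le K$ for all $\zeta\in\mathbb T\setminus\{1\}$.

For such $\zeta$ and for $s>1$, the Neumann series gives $\|R(s\zeta)\|\le(s-1)^{-1}$. The resolvent identity then gives
$$\|G(s\zeta)\|=\|G(\zeta)-(s-1)\zeta R(s\zeta)G(\zeta)\|\le2K.$$
By continuity, $\|G(\lambda)\|\le2K$ for all $|\lambda|>1$. In this region
$$G(\lambda)^{k+1}=\sum_{n\ge0}\binom{n+k}{k}T^n(I-T)^{m(k+1)}\lambda^{-n-k-1}.$$
Cauchy's estimate on the circle $|\lambda|=s$, with $s\downarrow1$, yields
$$\binom{n+k}{k}\|T^n(I-T)^{m(k+1)}\|\le(2K)^{k+1}.$$
Since $\binom{n+k}{k}\ge n^k/k!$, the lemma follows. ∎

**Lemma 2.** *Let $S$ be a contraction on a Banach space $Z$ with $S^nz\to0$ for all $z\in Z$. Then $\bigcap_{k\ge1}\operatorname{Ran}(I-S)^k$ is dense in $Z$.*

*Proof.* Given $z\in Z$ and $\varepsilon>0$, choose integers $n_j\ge1$ with $\|S^{n_j}z\|\le4^{-j}\varepsilon$ for $j\ge1$. For $k\ge0$ put
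$$z_k=\lim_{j\to\infty}\ \prod_{k<i\le j}(I-S^{n_i})\,z.$$
The factors commute and have norm at most 2. Inserting the factor with index $j$ therefore changes the vector by at most $2^{j-1}\|S^{n_j}z\|\le2^{-j}\varepsilon$. Hence the limits exist and $\|z_0-z\|\le\varepsilon$.

Each $I-S^{n_i}$ is $I-S$ times a polynomial in $S$, so for every $k\ge1$,
$$z_0=(I-S^{n_1})\cdots(I-S^{n_k})z_k\in\operatorname{Ran}(I-S)^k.\qquad∎$$

In the next proof we add up vectors $x_0,x_1,\dots$ whose orbits die out one after another. At any given time the early ones are negligible, the late ones have barely moved, and only one is uncontrolled. With slowly decreasing weights, the late ones outweigh that one.

**Lemma 3.** *Let $S$ be a contraction on a Banach space $Z$ with $S^nz\to0$ for all $z\in Z$, and suppose that $\inf_{\|z\|=1}\|z-Sz\|=0$. Then for every non-negative sequence $r_n\to0$ there are $x\in Z$ and $\phi\in Z^*$ with $\operatorname{Re}\phi(S^nx)\ge r_n$ for all $n\ge0$.*

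*Proof.* By scaling, assume that $r_n\le1$ for all $n$. Put $q=9/10$ and $\varepsilon_k=q^{2k}/210$.

Starting from $N_0=0$, choose alternately a unit vector $x_k$ and an integer $N_{k+1}>N_k$ so that, for every $k\ge0$:

- **(a)** if $n\le N_k$, then $\|S^nx_k-x_k\|\le\varepsilon_k$;
- **(b)** if $n\ge N_k$, then $r_n\le q^{2k}$ and $\|S^nx_j\|\le\varepsilon_k$ for all $j<k$.

We can arrange (a) because $\|S^nz-z\|\le n\|Sz-z\|$. Condition (b) holds for $k=0$, and for $k\ge1$ it holds once $N_k$ is large enough.

By (a) and (b), the vector $S^{N_i}x_k$ is within $\varepsilon_k$ of $x_k$ if $i\le k$, and within $\varepsilon_k$ of $0$ if $i>k$. Hence the operators $D_j=S^{N_j}-S^{N_{j+1}}$ satisfy
$$\|D_jx_k-\delta_{jk}x_k\|\le2\varepsilon_k\qquad(j,k\ge0),\tag{2}$$
where $\delta_{jk}$ is the Kronecker symbol.

Choose $\psi_j\in Z^*$ with $\|\psi_j\|=\psi_j(x_j)=1$, and define
$$x=\sum_{k\ge0}q^kx_k,\qquad \phi=\sum_{j\ge0}q^j\,\psi_j\circ D_j.$$
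Since $\sum_jq^j=10$ and $\|D_j\|\le2$, we have $\|\phi\|\le20$. The contraction $S^n$ commutes with each $D_j$, so (2) gives
$$|\phi(S^nx_k)-q^k\psi_k(S^nx_k)|\le20\varepsilon_k\qquad(n,k\ge0).\tag{3}$$

Now fix $n\ge0$, and let $l$ be the index with $N_l\le n<N_{l+1}$. Then
$$\operatorname{Re}\phi(S^nx_k)\ge
\begin{cases}
-20\varepsilon_l&\text{if }k<l,\ \text{ by (b) and }\|\phi\|\le20,\\
-q^l-20\varepsilon_l&\text{if }k=l,\ \text{ by (3)},\\
q^k-21\varepsilon_l&\text{if }k>l,\ \text{ by (3) and (a)}.
\end{cases}$$
Multiplying by $q^k$ and summing over $k$, we obtain
$$\operatorname{Re}\phi(S^nx)\ge\sum_{k>l}q^{2k}-q^{2l}-210\varepsilon_l=\Big(\frac{81}{19}-2\Big)q^{2l}\ge q^{2l}\ge r_n,$$
where the last inequality is part of (b). ∎

## 3. Proof of the Theorem

The hypotheses and conclusions are unaffected by passing to an equivalent norm. Using the norm $\sup_{n\ge0}\|T^nx\|$, we may assume that $T$ is a contraction. Fix an integer $m\ge\alpha$, and let $S$ be the restriction of $T$ to the invariant subspace $Z$.

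**(i)** We begin with the usual averaging argument. Given $x\in X$, the bounded sequence $u_n=\frac1n\sum_{j<n}T^jx$ has a weak cluster point $u$, by reflexivity. Since $\|(I-T)u_n\|\le2\|x\|/n$, we have $u\in\operatorname{Fix}T$. Since $x-u_n\in\operatorname{Ran}(I-T)$ and $Z$ is weakly closed, we have $x-u\in Z$. Thus
$$X=\operatorname{Fix}T+Z.\tag{4}$$

It follows that $\operatorname{Ran}(I-S)=\operatorname{Ran}(I-T)$. So $I-S$ has dense range in $Z$, and hence so do its powers. By Lemma 1 with $k=1$, we have $S^nz\to0$ for $z$ in the dense subspace $\operatorname{Ran}(I-S)^{2m}$. As $S$ is a contraction, $S^nz\to0$ for all $z\in Z$.

In particular $\operatorname{Fix}T\cap Z=\{0\}$. So the sum (4) is direct, and
$$T^nx-Px=S^n(x-Px)\to0\qquad(x\in X).\tag{5}$$
This also shows that $\|P\|\le1$.

**(ii)** If $\operatorname{Ran}(I-T)$ is closed, then $I-S$ is a bijection of $Z$, and so has a bounded inverse. By Lemma 1,
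$$\|S^n\|\le\|S^n(I-S)^{2m}\|\,\|(I-S)^{-2m}\|\to0.$$
Choose $N\ge1$ with $\|S^N\|\le\frac12$. Then (5) gives $\|T^n-P\|\le2\|S^n\|\le4\cdot2^{-n/N}$ for all $n\ge0$.

**(iii)** If $\operatorname{Ran}(I-T)=\operatorname{Ran}(I-S)$ is not closed, then $I-S$ is not bounded below. Take $x\in Z$ and $\phi$ from Lemma 3, and extend $\phi$ to $X$ by the Hahn–Banach theorem. Put $y=\|\phi\|x$. Since $Px=Py=0$,
$$\|T^ny-Py\|\ge\operatorname{Re}\phi(T^nx-Px)=\operatorname{Re}\phi(S^nx)\ge r_n\qquad(n\ge0).$$

**(iv)** By (4) and Lemma 2, the subspace
$$X_0=\operatorname{Fix}T\oplus\bigcap_{j\ge1}\operatorname{Ran}(I-S)^j$$
is dense in $X$. If $x\in X_0$ and $k\ge1$ is an integer, then $x-Px\in\operatorname{Ran}(I-T)^{m(k+2)}$. By (5) and Lemma 1, $\|T^nx-Px\|=O(n^{-k-1})=o(n^{-k})$. ∎

## 4. Two by-products

Reflexivity was used only to obtain (4). For a power-bounded operator, (4) is equivalent to mean ergodicity, and it is necessary for conclusion (i). The proof therefore gives the following.

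**Corollary 1.** *Let $T$ be a power-bounded operator satisfying (1) on an arbitrary Banach space $X$. Then (i)–(iv) all hold if and only if $X=\operatorname{Fix}T+\overline{\operatorname{Ran}(I-T)}$.*

Müller [10, Theorem 1] proved the next statement for spaces containing no isomorphic copy of $c_0$, and it is used with that hypothesis in [1, 3].

**Corollary 2.** *Let $S$ be an operator on an arbitrary Banach space $Z$, with $1\in\sigma(S)$ and $S^nz\to0$ for all $z\in Z$. Then for every non-negative sequence $r_n\to0$ there are $x\in Z$ and $\phi\in Z^*$ with $\operatorname{Re}\phi(S^nx)\ge r_n$ for all $n\ge0$.*

*Proof.* By the uniform boundedness principle $S$ is power-bounded, so after renorming it is a contraction. Then $1$ is a boundary point of $\sigma(S)$, and hence an approximate eigenvalue. Apply Lemma 3. ∎

## References

These are cited for credit and comparison; no proof above depends on them.

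1. C. Badea, S. Grivaux and V. Müller, *The rate of convergence in the method of alternating projections*, Algebra i Analiz 23 (2011), 1–30; arXiv:1006.2047.
2. C. Badea and D. Seifert, *Ritt operators and convergence in the method of alternating projections*, J. Approx. Theory 205 (2016), 133–148.
3. C. Badea and D. Seifert, *Quantified asymptotic behaviour of Banach space operators and applications to iterative projection methods*, arXiv:1704.00437 (2017).
4. A. Bátkai, K.-J. Engel, J. Prüss and R. Schnaubelt, *Polynomial stability of operator semigroups*, Math. Nachr. 279 (2006), 1425–1440.
5. A. Borichev and Yu. Tomilov, *Optimal polynomial decay of functions and operator semigroups*, Math. Ann. 347 (2010), 455–478.
6. G. Cohen and M. Lin, *Remarks on rates of convergence of powers of contractions*, J. Math. Anal. Appl. 436 (2016), 1196–1213.
7. J. Esterle, *Mittag-Leffler methods in the theory of Banach algebras and a new approach to Michael's problem*, Contemp. Math. 32 (1984), 107–129.
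8. Y. Katznelson and L. Tzafriri, *On power bounded operators*, J. Funct. Anal. 68 (1986), 313–328.
9. V. Müller, *Local spectral radius formula for operators in Banach spaces*, Czechoslovak Math. J. 38 (1988), 726–729.
10. V. Müller, *Power bounded operators and supercyclic vectors II*, Proc. Amer. Math. Soc. 133 (2005), 2997–3004.
11. O. Nevanlinna, *Convergence of Iterations for Linear Equations*, Birkhäuser, Basel, 1993.
12. A. K. J. Pritchard and D. Seifert, *Tauberian theorems for sequences and the Katznelson–Tzafriri theorem*, arXiv:2502.15486 (2025).
13. D. Seifert, *A quantified Tauberian theorem for sequences*, Studia Math. 227 (2015), 183–192.
14. D. Seifert, *Rates of decay in the classical Katznelson–Tzafriri theorem*, J. Anal. Math. 130 (2016), 329–354.
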